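\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\HC}{{\mathcal H}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\FC}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HB}{\mathbb{H}}

\begin{document}
\title[Stratified multiplicativity]{A short proof of stratified
multiplicativity for Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Cappell, Maxim and
Shaneson which underlies the stratified multiplicative property of
intersection homology Euler characteristics. Their identity for
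classes of constructible complexes is linear, and on each generator
it is either trivial or the definition of one of its terms. Their
identity for constructible functions is an expansion in the indicator
functions of the strata. No matrix is inverted, and nothing is assumed
about monodromy.
\end{abstract}

\maketitle

\section{Introduction}

We consider the formulae of Cappell, Maxim and Shaneson \cite{CMS}
for the (intersection homology) Euler characteristic and Chern classes
of the domain of a proper complex algebraic or analytic map. They are
derived from one theorem, \cite[Theorem 3.1]{CMS}, which recovers a
constructible function, or a combination of classes of intersection
complexes, from its stalks by means of certain recursively defined
terms. After a brief look at the ordinary Euler characteristic, we
prove that theorem in its original generality (Theorem \ref{main}),
and then deduce the formulae for maps.

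Formulae of this kind were announced by Cappell and Shaneson
\cite{CS}. A proof for algebraic maps, based on the decomposition
theorem, is given in \cite{CMS2}. The proof in \cite{CMS} expands a
class in intersection complexes, obtains a triangular system for the
coefficients, inverts it, and identifies the resulting sums with the
recursive terms by induction. Functions are then treated by lifting
them to the Grothendieck group. The same computation is used for mixed
Hodge modules in \cite[Theorem 3.2]{CMS1}; see also the survey
\cite[\S 3]{MS1}. For complexes whose cohomology sheaves are constant
along the strata there is a more direct expansion, by additivity, in
the constant sheaves of the strata; see \cite[\S 3]{MS2} and
\cite[Remark 4.27]{AMS}. Such an expansion need not exist for the
classes in the theorem (Remark \ref{monodromy}).

Our observation is that the coefficients never have to be found. The
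identity in the Grothendieck group is linear, so it can be tested on
one intersection complex at a time, and there it is either trivial or
the defining recursion. We have not found this argument in the
literature. For functions, the recursive terms are just the indicator
functions of the strata. This fact is implicit in \cite{CMS}, since it
is the case $\alpha=1_V$ of formula (\ref{fun}) below, and expansion in
indicator functions is classical. We check the fact first and read the
formula off from it. The applications to maps are deduced as in
\cite{CMS}, and are included for completeness.

Sheaves and intersection cohomology have rational coefficients, and
the perversity is the middle one. The proof of Theorem \ref{main} uses
only the notation of Section \ref{ordinary}, and none of the results
quoted there.

\section{Ordinary Euler characteristics}\label{ordinary}

Let $\VV$ be a finite partition of a space $Y$ into nonempty,
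connected, locally closed subsets, called strata, such that the closure
of a stratum is a union of strata. Write $W\leq V$ if
$W\subset\bar V$; this is a partial order. Choose a point in each
stratum and denote it by the corresponding small letter: $v\in V$,
$w\in W$, $s\in S$. Let $F_{\VV}(Y)$ be the group of functions
$Y\to\Z$ that are constant on each stratum. Such a function satisfies
\begin{equation}\label{values}
\alpha=\sum_{V\in\VV}\alpha(v)\cdot 1_V .
\end{equation}

\begin{prop}\label{hat}
The functions defined recursively by
$\hat 1_{\bar V}=1_{\bar V}-\sum_{W<V}\hat 1_{\bar W}$ are
$\hat 1_{\bar V}=1_V$. If $S$ is a dense stratum and
$\alpha\in F_{\VV}(Y)$, then
\begin{equation}\label{ord}
\alpha=\alpha(s)\cdot 1_Y+\sum_{V<S}\bigl(\alpha(v)-\alpha(s)\bigr)
\cdot\hat 1_{\bar V}.
\end{equation}
\end{prop}

\begin{proof}
The recursion has only one solution, and the $1_V$ satisfy it because
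$1_{\bar V}=\sum_{W\leq V}1_W$. Formula (\ref{ord}) is (\ref{values})
for the function $\alpha-\alpha(s)\cdot 1_Y$.
\end{proof}

By a \emph{variety} we mean a reduced complex algebraic variety or a
reduced compact complex analytic space. Maps, stratifications and
constructibility are understood in the corresponding category. Let
$F_c(Y)$ be the group of all constructible functions on a variety $Y$.
The applications use the following standard facts (see
\cite[\S 4.1]{Di} and \cite{Sc} for the first two, and \cite{M} for the
third).
\begin{enumerate}
\item[(a)] There is a homomorphism $\chi:F_c(Y)\to\Z$ with
$\chi(1_Z)=\chi(Z)$ for all locally closed constructible $Z\subset Y$.
If $\alpha$ is the stalkwise Euler characteristic of a bounded
constructible complex $\FC$, then $\chi(\alpha)$ is the Euler
characteristic of $\HB^*(Y;\FC)$.
\item[(b)] A proper map $f:X\to Y$ induces a homomorphism
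$f_*:F_c(X)\to F_c(Y)$ by $f_*(\alpha)(y)=\chi(\alpha|_{f^{-1}(y)})$,
and $\chi\circ f_*=\chi$.
\item[(c)] MacPherson's Chern class is a homomorphism
$c_*:F_c(Y)\to H^{BM}_{2*}(Y;\Z)$, and $c_*\circ f_*=f_*\circ c_*$ for
proper $f$. One writes $c_*(Y)=c_*(1_Y)$.
\end{enumerate}

Suppose that $f:X\to Y$ is proper, that $Y$ is irreducible, and that
$\VV$ is a Whitney stratification of $Y$, with dense stratum $S$. Put
$F_V=f^{-1}(v)$ and $F=F_S$. Applying $\chi$ and $c_*$ to (\ref{ord}),
written for the function $f_*(1_X)$, gives the formulae of
\cite[\S 2]{CMS}.

\begin{cor}
If $f_*(1_X)\in F_{\VV}(Y)$, then
\begin{align*}
\chi(X)&=\chi(F)\cdot\chi(Y)
 +\sum_{V<S}\bigl(\chi(F_V)-\chi(F)\bigr)\cdot\chi(V),\\
f_*c_*(X)&=\chi(F)\cdot c_*(Y)
 +\sum_{V<S}\bigl(\chi(F_V)-\chi(F)\bigr)\cdot c_*(1_V).
\end{align*}
\end{cor}

\section{Euler characteristics in intersection homology}

Now let $Y$ be a topological pseudomanifold, or a locally cone-like
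stratified space, whose stratification $\VV$ has finitely many strata,
all oriented and even-dimensional. We keep the conventions of Section
\ref{ordinary} on strata and base points. For $W<V$, let
$c^{\circ}L_{W,V}$ be the open cone on the link of $W$ in $\bar V$.
When $\bar V=Y$ we also write $c^{\circ}L_{W,Y}$. The Euler
characteristic of intersection cohomology is denoted by $I\chi$.

Let $K_0(D^b_{\VV}(Y))$ be the Grothendieck group of bounded complexes
whose cohomology sheaves are local systems of finite rank on each
stratum. It is a module over the Grothendieck ring $K_0(pt)$ of a
point, which the Euler characteristic identifies with $\Z$. Taking the
stalk at $w$ is a $K_0(pt)$-linear map
$$i_w^*:K_0(D^b_{\VV}(Y))\to K_0(pt).$$
The stalkwise Euler characteristic is the homomorphism
$\chi_Y:K_0(D^b_{\VV}(Y))\to F_{\VV}(Y)$ given by
$\chi_Y([\FC])(w)=i_w^*[\FC]$.

Let $IC'_{\bar V}\in D^b_{\VV}(Y)$ be the intersection complex of
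$\bar V$, extended by zero to $Y$ and shifted so that its restriction
to $V$ is the constant sheaf $\Q$ in degree $0$. By these conventions,
\begin{equation}\label{stalk}
i_v^*[IC'_{\bar V}]=1,\qquad
i_w^*[IC'_{\bar V}]=0\quad\text{unless } W\leq V .
\end{equation}
For $W<V$, the stalk cohomology of $IC'_{\bar V}$ at a point of $W$ is
$IH^*(c^{\circ}L_{W,V})$ \cite[p.~30, Prop.~4.2]{B}. So the function
$ic_{\bar V}:=\chi_Y([IC'_{\bar V}])$ is
\begin{equation}\label{ic}
ic_{\bar V}=1_V+\sum_{W<V}1_W\cdot I\chi(c^{\circ}L_{W,V}).
\end{equation}

We can now state the theorem of Cappell, Maxim and Shaneson.

\begin{thm}[{\cite[Theorem 3.1]{CMS}}]\label{main}
Let $S\in\VV$ be an open dense stratum. For $V<S$, define recursively
\begin{align}
\widehat{IC}(\bar V)&:=[IC'_{\bar V}]
 -\sum_{W<V}\widehat{IC}(\bar W)\cdot i_w^*[IC'_{\bar V}]
 \in K_0(D^b_{\VV}(Y)),\label{recK}\\
\widehat{ic}(\bar V)&:=ic_{\bar V}
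 -\sum_{W<V}\widehat{ic}(\bar W)\cdot I\chi(c^{\circ}L_{W,V})
 \in F_{\VV}(Y).\label{recF}
\end{align}
These are determined by the stratified space $\bar V$, and
$\chi_Y(\widehat{IC}(\bar V))=\widehat{ic}(\bar V)$.
\begin{enumerate}
\item If $[\FC]\in K_0(D^b_{\VV}(Y))$ is a $K_0(pt)$-linear combination
of the classes $[IC'_{\bar V}]$, $V\in\VV$, then
\begin{equation}\label{class}
[\FC]=[IC'_Y]\cdot i_s^*[\FC]+\sum_{V<S}\widehat{IC}(\bar V)\cdot
\bigl(i_v^*[\FC]-i_s^*[\FC]\cdot i_v^*[IC'_Y]\bigr).
\end{equation}
\item Every $\alpha\in F_{\VV}(Y)$ satisfies
\begin{equation}\label{fun}
\alpha=\alpha(s)\cdot ic_Y+\sum_{V<S}
\bigl(\alpha(v)-\alpha(s)\cdot I\chi(c^{\circ}L_{V,Y})\bigr)\cdot
\widehat{ic}(\bar V).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
The recursions involve only the strata of $\bar V$, and $\chi_Y$
carries the first recursion to the second. This gives the preliminary
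assertions.

(1) Both sides of (\ref{class}) are $K_0(pt)$-linear in $[\FC]$, so we
may take $\FC=IC'_{\bar U}$ for a stratum $U$. If $U=S$, then
$i_s^*[\FC]=1$, every term of the sum vanishes, and both sides are
$[IC'_Y]$. If $U<S$, then $i_s^*[\FC]=0$, and by (\ref{stalk}) the
right side is
$$\widehat{IC}(\bar U)
+\sum_{V<U}\widehat{IC}(\bar V)\cdot i_v^*[IC'_{\bar U}].$$
This is $[IC'_{\bar U}]$, by the definition (\ref{recK}).

(2) By (\ref{ic}), the functions $1_V$ satisfy the recursion
(\ref{recF}). Hence
\begin{equation}\label{indicator}
\widehat{ic}(\bar V)=1_V ,
\end{equation}
and (\ref{fun}) just lists the values of $\alpha-\alpha(s)\cdot ic_Y$
on the strata, the value on $S$ being zero.
\end{proof}

\begin{remark}
The proof of (1) uses only (\ref{stalk}) and the linearity of the maps
$i_v^*$, so it works in a module over any commutative ring. Both
properties hold for the intersection Hodge modules in the Grothendieck
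group of algebraic mixed Hodge modules, over the Grothendieck ring of
graded polarizable mixed Hodge structures \cite[\S\S 2.3, 3]{MS1}. The
same lines therefore prove \cite[Theorem 3.2]{CMS1}.
\end{remark}

\begin{remark}\label{monodromy}
Write $\Q_V$ for the constant sheaf on $V$, extended by zero. One might
hope to prove (1) in the same way as (2), by showing that
$\widehat{IC}(\bar V)=[\Q_V]$. This equality can fail. Let
$$Y=\C^2\times\C^*,\qquad Z=\{(x,y,t)\in Y: y^2=tx^2\},$$
with strata $W=\{x=y=0\}$, $V=Z\setminus W$ and $S=Y\setminus Z$. This
is a Whitney stratification, since along $W$ the surface $Z$ is locally
a union of two transverse smooth sheets. The map
$\nu:\C\times\C^*\to Z$, $\nu(x,u)=(x,ux,u^2)$, is finite and is an
isomorphism over $V$. It is thus a small resolution, and
$IC'_Z\simeq\nu_*\Q$ \cite[\S 6.2]{GM}. On $W$ this sheaf is
$\Q_W\oplus\LL$, where $\LL$ has rank one and monodromy $-1$. Therefore
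$$[IC'_Z]=[\Q_V]+[\Q_W]+[\LL],\qquad
\widehat{IC}(\bar V)=[\Q_V]-[\Q_W]+[\LL].$$
The rank along $W$ and the trace of the monodromy along $W$ define two
homomorphisms $K_0(D^b_{\VV}(Y))\to\Q$. They agree on $[\Q_S]$,
$[\Q_V]$ and $[\Q_W]$, but not on $[\LL]$. So neither $[IC'_Z]$ nor
$\widehat{IC}(\bar V)$ is a combination of the constant sheaves of the
strata.
\end{remark}

\bigskip

We return to a proper map of varieties $f:X\to Y$, where $Y$ is
irreducible and has a Whitney stratification $\VV$ with dense stratum
$S$. For a pure-dimensional variety $Z$, put $Ic_*(Z)=c_*(ic_Z)$, and
note that $\chi(ic_Z)=I\chi(Z)$ by (a). By (\ref{indicator}), the
recursively defined invariants of \cite{CMS} are
\begin{equation}\label{closed}
\widehat{I\chi}(\bar V):=\chi(\widehat{ic}(\bar V))=\chi(V),\qquad
\widehat{Ic}_*(\bar V):=c_*(\widehat{ic}(\bar V))=c_*(1_V).
\end{equation}
We state the remaining formulae of \cite[\S 3]{CMS} with these values
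inserted.

\begin{cor}\label{push}
Let $\alpha\in F_c(X)$ satisfy $f_*(\alpha)\in F_{\VV}(Y)$, and put
$$m_V=\chi(\alpha|_{F_V})-\chi(\alpha|_F)\cdot
I\chi(c^{\circ}L_{V,Y})\qquad (V<S).$$
Then
\begin{align}
\chi(\alpha)&=\chi(\alpha|_F)\cdot I\chi(Y)
 +\sum_{V<S}m_V\cdot\chi(V),\\
f_*c_*(\alpha)&=\chi(\alpha|_F)\cdot Ic_*(Y)
 +\sum_{V<S}m_V\cdot c_*(1_V).
\end{align}
\end{cor}

\begin{proof}
Write (\ref{fun}) for $f_*(\alpha)$, apply $\chi$ or $c_*$, and use
(b), (c) and (\ref{closed}).
\end{proof}

For $\alpha=1_X$ this computes $\chi(X)$ and $f_*c_*(X)$, with
$m_V=\chi(F_V)-\chi(F)\cdot I\chi(c^{\circ}L_{V,Y})$. If in addition
$f$ is the identity, it compares the two kinds of invariants of $Y$.

\begin{cor}
With $Y$ and $\VV$ as above,
\begin{align}
\chi(Y)&=I\chi(Y)
 +\sum_{V<S}\bigl(1-I\chi(c^{\circ}L_{V,Y})\bigr)\cdot\chi(V),\\
c_*(Y)&=Ic_*(Y)
 +\sum_{V<S}\bigl(1-I\chi(c^{\circ}L_{V,Y})\bigr)\cdot c_*(1_V).
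\end{align}
\end{cor}

The last application involves the preimages of the cones
$c^{\circ}L_{V,Y}$, so we specify how these lie in $Y$. There are
Whitney stratifications of $X$ and $Y$, the latter a refinement $\VV'$
of $\VV$, such that $f$ maps each stratum submersively to a stratum
\cite[Part I, \S 1.7]{SMT}. We take $v$ to be a general point of $V$,
namely a point of the stratum of $\VV'$ that is open and dense in $V$.
If $\VV$ already belongs to a stratification of $f$, any point of $V$
will do. Embed $Y$ near $v$ in $\C^n$, and choose a holomorphic germ
$g:(\C^n,v)\to(\C^{\dim V},0)$ that restricts to a local isomorphism on
$V$. The cone $c^{\circ}L_{V,Y}$ is realized as the intersection of the
normal slice $N=Y\cap g^{-1}(0)$ with a small open ball about $v$. For
$V=S$ this intersection is the point $s$.

\begin{prop}
Suppose that $X$ is pure-dimensional and $f_*(ic_X)\in F_{\VV}(Y)$, and
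put
$$n_V=I\chi\bigl(f^{-1}(c^{\circ}L_{V,Y})\bigr)
-I\chi(F)\cdot I\chi(c^{\circ}L_{V,Y})\qquad (V<S).$$
Then
\begin{align}
I\chi(X)&=I\chi(F)\cdot I\chi(Y)+\sum_{V<S}n_V\cdot\chi(V),\\
f_*Ic_*(X)&=I\chi(F)\cdot Ic_*(Y)+\sum_{V<S}n_V\cdot c_*(1_V).
\end{align}
\end{prop}

\begin{proof}
Fix $V\leq S$. By Whitney's condition (a), $g$ is a submersion on every
stratum of $\VV'$ near $v$. So $g\circ f$ is a submersion on every
stratum of $X$ over a neighborhood of $v$. By Thom's first isotopy
lemma \cite[Part I, \S 1.5]{SMT}, near each point of $X_N:=f^{-1}(N)$
the space $X$ is a stratified product of an open subset of $X_N$ and a
ball. For such a locally normally nonsingular inclusion,
$IC'_X|_{X_N}\simeq IC'_{X_N}$ \cite[\S 5.4.1]{GM}.

Let $h:X_N\to N$ be the restriction of $f$. The complex
$Rh_*IC'_{X_N}$ is constructible, so its stalk cohomology at $v$ is its
hypercohomology on a small ball in $N$ about $v$. Together with proper
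base change, this gives
$$\HB^*(F_V;IC'_X|_{F_V})\cong\HC^*(Rh_*IC'_{X_N})_v
\cong IH^*\bigl(f^{-1}(c^{\circ}L_{V,Y})\bigr).$$
Taking Euler characteristics, we get
$\chi(ic_X|_{F_V})=I\chi(f^{-1}(c^{\circ}L_{V,Y}))$, which for $V=S$
reads $\chi(ic_X|_F)=I\chi(F)$. Now take $\alpha=ic_X$ in Corollary
\ref{push}.
\end{proof}

\end{document}
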